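# Reflected super-Brownian motion and spatial catalyst-reactant branching with controlled immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near critical branching random walks on $\mathbb Z^d$ are studied under a control that adds a particle whenever a site falls below a threshold. In dimension one the rescaled density is shown to converge to a super-Brownian motion with reflection. The reflection survives in the limit even when the threshold is a single particle. In that case the limit is a new process, characterized in law as the only solution of the square-root stochastic heat equation with reflection at zero that is positive almost everywhere. It is stochastically the smallest process that any adapted immigration can keep positive. In dimensions $d\ge2$ no such continuum process exists. At criticality, the expected number of immigrants per site up to time $t$ is asymptotic to $\gamma\sqrt t$ for $d=1$, to $(\log t)^2/(8\pi)$ for $d=2$, and to $(\log t)/\kappa_d$ for $d\ge3$. A diffusion limit and an averaging principle are derived for the reactant. The proofs use a comparison scheme that does not require Lipschitz coefficients, and a packing estimate for the control measure.

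## 1. Introduction

Budhiraja and Reinhold [7] studied a catalyst population that branches near criticality and is topped up when it falls below a threshold, together with a reactant that branches at a rate proportional to the amount of catalyst. They obtained a reflected diffusion limit and an averaging principle. Their model has no space. They asked for a continuous spatial version, in the spirit of the catalytic super-Brownian motion of Dawson and Fleischmann [8], and named optimal control as their long-term aim. We construct the spatial model, determine the dimensions in which it exists, and prove that threshold control is optimal.

On the line, the natural candidate for the catalyst density is

$$
\partial_tX=\tfrac12\Delta X-\beta X+\sqrt X\,\dot W+\eta,\qquad X\ge\theta,\quad \eta\ge0,\quad \int(X-\theta)\,d\eta=0, \tag{1.1}
$$

where $\dot W$ is space-time white noise. Reflected equations of this kind were introduced by Nualart and Pardoux [22]. For Lipschitz coefficients on an interval, existence and uniqueness are due to Donati-Martin and Pardoux [10] and Xu and Zhang [24]. With additive noise they arise as limits of interface models [12, 13].

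For $\theta>0$ the coefficient in (1.1) is Lipschitz, but this case corresponds to holding a diverging number of particles at each site. The basic regulation problem, keeping every site occupied, corresponds to $\theta=0$. There (1.1) does not determine the process. Ordinary super-Brownian motion solves it with $\eta=0$. So does the process with drift $b1_{\{X=0\}}$, for every $b>0$, constructed by Mytnik and Weinberger [19]. Their result and its Wright–Fisher counterparts [1, 15] are the closest uniqueness theorems we know. They concern bounded drifts and rest on dual processes.

Feller's diffusion cannot be instantaneously reflected at zero, so one might expect a microscopic threshold to leave no trace in the limit. We show that it does leave one. All microscopic thresholds lead to the same solution of (1.1), whose reflection measure is singular. This solution leaves the zero state immediately, as do the signed solutions of Mueller, Mytnik and Perkins [17]. Our main result is that positivity almost everywhere determines its law, and that it lies below every controlled process with that property.

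The proof has two parts. A splitting scheme shows that a solution of (1.1) lies below any controlled process that stays strictly above the threshold. We then show that a controlled process that is only positive almost everywhere can be made strictly positive at arbitrarily small cost. To do so we enlarge its own control by a factor $1+\delta$. The added mass helps on every scale on which the process is small, and this makes the cost of removing the remaining zeros summable over scales.

We work with binary branching and $\beta\ge0$. Uniqueness always means uniqueness in law, and the constant $\gamma$ is not computed.

Sections 2–4 state the results on the catalyst limit, the growth of the catalyst, and the reactant. Section 5 contains auxiliary results, and Sections 6–9 contain the proofs. The packing estimate is proved in the Appendix.

### 1.1. Notation

Let $w(x)=\exp(-\sqrt{1+|x|^2})$. Let $\mathcal M$ be the space of measures $\mu$ on $\mathbb R^d$ with $\langle\mu,w\rangle<\infty$, with the vague topology and the usual order. The density of the absolutely continuous part of $\mu$ is written $\mu(x)$. For a path in $\mathcal M$, "$X\ge a$ on $I\times J$" means that $X_t(x)\ge a$ for every $t\in I$ and a.e. $x\in J$.

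The kernel and semigroup of $\frac12\Delta$ are $p_t$ and $P_t$. We fix $\beta\ge0$ and put $L=\frac12\Delta-\beta$ and $S_t=e^{-\beta t}P_t$. Then $S_tw\le e^{t/2}w$. On $\mathbb Z^d$, $\Delta_1$ is the graph Laplacian and $q_t$ is the kernel of $\frac12\Delta_1$. Positive constants $c,C$ may change from line to line.

## 2. Diffusion limit of the spatial catalyst

In the *free system*, particles on $\mathbb Z^d$ independently jump to each neighbor at rate $1/2$, split in two at rate $1/2$, and die at rate $1/2+b$, where $b\ge0$. The *regulated system* $\xi$ with threshold $k\ge1$ has one more rule. When a jump or a death leaves $k-1$ particles at a site, an immigrant is placed there at once, and it then behaves like any other particle. Immigrants arrive at each site at a bounded rate. Hence $\xi$ is dominated by a free system with Poisson immigration and can be constructed in the usual way.

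**Condition 2.1.** Let $d=1$, $b=\beta/n^2$ and $k=k_n\ge1$, with $\theta_n:=k_n/n\to\theta\in[0,\infty)$. Define
$$X^n_t(x)=n^{-1}\xi_{n^2t}(nx),\qquad x\in\mathbb Z/n,$$
and interpolate linearly in $x$. The initial values $X_0^n\ge\theta_n$ are deterministic and uniformly bounded, and they converge locally uniformly to $u_0$.

We next define the continuum objects.

**Definition 2.1.** A *controlled process* is a pair $(X,\eta)$ on a filtered probability space with the following properties. The process $X$ is continuous, adapted and $\mathcal M$-valued. The control $\eta$ is an adapted random measure on $\mathbb R_+\times\mathbb R^d$ that a.s. charges no time slice. For every $T$,
$$\sup_{t\le T}E\langle X_t,w\rangle+E\int_{[0,T]\times\mathbb R^d}w\,d\eta<\infty .$$
For every $\phi\in C_c^\infty$,
$$\langle X_t,\phi\rangle-\langle X_0,\phi\rangle-\int_0^t\langle X_s,L\phi\rangle\,ds-\int_{[0,t]\times\mathbb R^d}\phi\,d\eta$$
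is a continuous martingale with quadratic variation $\int_0^t\langle X_s,\phi^2\rangle ds$.

The process is *admissible at level $\theta\ge0$* if, almost surely, $X_t(x)\ge\theta$ and $X_t(x)>0$ for a.e. $(t,x)$.

For $d=1$, it is a *reflected super-Brownian motion at level $\theta$* if it is admissible at level $\theta$, has a jointly continuous density on $\mathbb R_+\times\mathbb R$, and satisfies $\eta(\{X>\theta\})=0$.

**Theorem 2.1.** *Let $d=1$ and $\theta\ge0$. Let $X$ be a reflected super-Brownian motion at level $\theta$, and let $\tilde X$ be admissible at level $\theta$ with the same initial law. Then*
$$EF(X_t)\le EF(\tilde X_t)$$
*for all $t$ and all bounded, measurable, increasing $F$. The law of $X$ is determined by the law of $X_0$, and $X$ is a Markov process.*

By (5.4) below, reflection therefore minimizes $E\int_{[0,t]\times\mathbb R}S_{t-s}\phi\,d\eta$ for every $\phi\ge0$. When $\beta=0$, it thus uses the least expected immigration per unit length among translation invariant admissible controls.

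**Theorem 2.2.** *Under Condition 2.1, a reflected super-Brownian motion $X$ at level $\theta$ with $X_0=u_0$ exists, and $X^n$ converges weakly to $X$ in $D(\mathbb R_+,C(\mathbb R))$. Here $C(\mathbb R)$ has the locally uniform topology.*

**Corollary 2.1.**

(i) *For bounded continuous $u_0\ge0$, the process at level $\theta$ started from $u_0\vee\theta$ converges weakly, as $\theta\downarrow0$, to the process at level $0$ started from $u_0$.*

(ii) *If $\theta=\beta=0$ and $u_0=0$, then $\lambda X_{t/\lambda^2}(x/\lambda)$ has the law of $X$ for every $\lambda>0$. Moreover $EX_t(x)=\gamma\sqrt t$ for some $\gamma\in(0,\infty)$, and $\eta$ is a.s. nonzero and singular.*

The restriction to one dimension is necessary. The next statement extends the singularity theorem for super-Brownian motion [9] to arbitrary controls.

**Proposition 2.1.** *If $d\ge2$ and $X$ is a controlled process, then $X_t$ is a.s. singular for each $t>0$. In particular, no controlled process is admissible at any level.*

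## 3. Asymptotic behavior of the catalyst population

Let $b=0$, fix $k\ge1$, and start from $\xi_0\equiv k$. Put $\rho(t)=E\xi_t(0)$. Then $\rho(t)-k$ is the expected number of immigrants per site up to time $t$. A related question, for nonbranching walks with immigration at a single site, was studied by Birkner and Sun [2].

Let $\kappa(t)$ be the expected number of sites occupied at time $t$ by the free system started from one particle. For $d\ge3$ it decreases to a limit $\kappa_d>0$.

**Theorem 3.1.** *For every $k\ge1$, as $t\to\infty$,*
$$
\rho(t)\sim\begin{cases}\gamma\sqrt t,&d=1,\\[2pt] (\log t)^2/(8\pi),&d=2,\\[2pt] (\log t)/\kappa_d,&d\ge3,\end{cases}
$$
*where $\gamma$ is the constant of Corollary 2.1.*

## 4. The reactant under comparable and fast catalyst dynamics

Assume Condition 2.1 and let $a_n\ge1$. Given the catalyst, reactant particles on $\mathbb Z/n$ evolve independently. A particle at $x$ jumps to each neighbor at rate $n^2/2$. It splits in two at rate $\frac12n^2X^n_{a_nt}(x)$ and dies at the same rate. Let $Y^n_t$ give mass $n^{-2}$ to each particle. Suppose that $Y_0^n$ is deterministic and converges weakly to a finite measure $Y_0$.

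Super-Brownian motion with branching rate $\chi_t(x)$ is the continuous process determined by
$$E\Big[\exp\Big(-\int_0^T\langle Y_t,h_t\rangle dt\Big)\,\Big|\,\chi\Big]=e^{-\langle Y_0,v_0\rangle}$$
for smooth compactly supported $h\ge0$ (see [8]). Here $v$ is the bounded nonnegative mild solution of
$$-\partial_sv=\tfrac12\Delta v-\tfrac12\chi v^2+h,\qquad v_T=0. \tag{4.1}$$

**Theorem 4.1.**

(i) *If $a_n=1$, then $(X^n,Y^n)$ converges weakly to $(X,Y)$, where $Y$, given $X$, is super-Brownian motion with branching rate $X$.*

(ii) *If $\beta>0$, then $\bar m(\theta,\beta)=\lim_{t\to\infty}EX_t(0)$ exists in $(0,\infty)$ and does not depend on $u_0$. If also $a_n\to\infty$, then $Y^n$ converges weakly to super-Brownian motion with the constant branching rate $\bar m(\theta,\beta)$. Moreover $\bar m(0,\beta)=\bar m(0,1)/\sqrt\beta$.*

Thus a threshold of one catalyst particle per site sustains a macroscopic reaction rate.

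## 5. Auxiliary results

We use the following standard facts about super-Brownian motion, which is the case $\eta=0$ of Definition 2.1; see [16] and [23, Chapters II and III].

For bounded $\phi\ge0$, let $V_t\phi$ solve $\partial_tV=LV-\frac12V^2$ with $V_0=\phi$. The Feynman–Kac formula gives
$$\exp\Big(-\tfrac12\int_0^t\|S_s\phi\|_\infty ds\Big)S_t\phi\le V_t\phi\le S_t\phi. \tag{5.1}$$
The transition kernel $\mathcal Q_t(\mu,\cdot)$ has Laplace functional $e^{-\langle\mu,V_t\phi\rangle}$. It is the law of the sum of the atoms of a Poisson measure with intensity $\int\mu(dy)\mathcal N_t(y,\cdot)$. The finite measures $\mathcal N_t(y,\cdot)$ satisfy
$$\int(1-e^{-\langle\nu,\phi\rangle})\mathcal N_t(y,d\nu)=V_t\phi(y),\qquad\int\langle\nu,\phi\rangle\mathcal N_t(y,d\nu)=S_t\phi(y).$$
For $d=1$, super-Brownian motion has a jointly continuous density at positive times.

*Itô's formula.* The martingale problem extends by the usual approximation to smooth $\phi_s(x)$ that are bounded, with their derivatives, by $Cw$. For such $\phi_s\ge0$ and $\alpha_s=\langle X_s,\phi_s\rangle$, the finite variation part of $de^{-\alpha_s}$ is
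$$e^{-\alpha_s}\Big\{\langle X_s,\tfrac12\phi_s^2-\partial_s\phi_s-L\phi_s\rangle\,ds-\int\phi_s(y)\,\eta(ds,dy)\Big\}. \tag{5.2}$$
Consequently, with integrals over $(s,t]\times\mathbb R^d$,
$$Ee^{-\langle X_t,\phi\rangle}-Ee^{-\langle X_s,V_{t-s}\phi\rangle}=-E\int V_{t-r}\phi(y)\,e^{-\langle X_r,V_{t-r}\phi\rangle}\eta(dr,dy). \tag{5.3}$$
Likewise,
$$E\langle X_t,\phi\rangle-E\langle X_s,S_{t-s}\phi\rangle=E\int S_{t-r}\phi(y)\,\eta(dr,dy). \tag{5.4}$$
The last identity extends to measurable $\phi$ with $0\le\phi\le Cw$.

*Adding a layer.* Let $(X,\eta)$ be controlled, and let $\zeta$ satisfy the same conditions as $\eta$. On an extension of the probability space, let $Z$ be, conditionally on the original $\sigma$-field $\mathcal F$, a super-Brownian motion with $Z_0=0$ and immigration $\zeta$. Then
$$E[e^{-\langle Z_t,\phi\rangle}|\mathcal F]=\exp\Big(-\int_{s\le t}V_{t-s}\phi\,d\zeta\Big),\qquad E\langle Z_t,w\rangle\le e^{t/2}E\int_{s\le t}w\,d\zeta. \tag{5.5}$$
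The conditional law of $Z$ up to time $t$ depends only on $\zeta$ up to time $t$, so the martingales of $X$ remain martingales. Those of $Z$ are martingales even given $\mathcal F$, so the two families are orthogonal. Hence $(X+Z,\eta+\zeta)$ is controlled. Such layers are also used in [20].

*Scaling.* Let $d=1$ and $\lambda\ge1$. Define $\langle X^\lambda_t,\phi\rangle=\lambda^2\langle X_{t/\lambda^2},\phi(\lambda\,\cdot)\rangle$, so that $X_t^\lambda(x)=\lambda X_{t/\lambda^2}(x/\lambda)$. This is a controlled process for the parameter $\beta/\lambda^2$. It is also one for the parameter $\beta$, after adding $\beta(1-\lambda^{-2})X^\lambda_t\,dt$ to its control.

*Two kernels.* For $d=1$, put
$$\Psi_\tau(x)=\frac8\tau e^{-x^2/(4\tau)},\qquad\psi_\tau(x)=\frac1{2\tau}e^{-\beta\tau-x^2/(2\tau)}.$$
They are explicit substitutes for the very singular solution of [6]. With $z=x^2/\tau$,
$$
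\begin{aligned}
\partial_\tau\Psi-L\Psi+\tfrac12\Psi^2&\ge\frac\Psi\tau\Big(-\frac34+\frac z8+4e^{-z/4}\Big)\ge0,\\
\partial_\tau\psi-L\psi+\tfrac12\psi^2&=-\frac\psi{2\tau}+\frac{\psi^2}2\le-\frac\psi{4\tau}.
\end{aligned}\tag{5.6}
$$
By the comparison principle, $V_\sigma\Psi_\tau\ge V_\sigma\psi_\tau\ge\psi_{\tau+\sigma}$.

*Lattice facts.* Let $0\le g_0\le1$ and
$$\partial_\tau g=\tfrac12\Delta_1g-bg-\tfrac12g^2. \tag{5.7}$$
For the free system $\zeta$ we have $E\prod_y(1-g_0(y))^{\zeta_\tau(y)}=E\prod_y(1-g_\tau(y))^{\zeta_0(y)}$. Let $f$ be the solution with $f_0=1_{\{0\}}$. Then $f_\tau(y-x)$ is the probability that a particle at $y$ has a descendant at $x$ after time $\tau$.

In the regulated system, $x$ is occupied at time $s+\tau$. If no particle alive at time $s$ has a descendant there, then a later immigrant has one. Thus
$$E\prod_y(1-f_\tau(y-x))^{\xi_s(y)}\le E\sum_{(r,y)}f_{s+\tau-r}(y-x), \tag{5.8}$$
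where the sum runs over the immigrants arriving during $(s,s+\tau]$.

Two regulated systems with the same parameters can be coupled by pairing as many particles as possible at each site. Replenishment never increases a discrepancy or reverses its sign. Hence the coupling preserves order, and
$$E|\xi_t-\xi'_t|\le e^{-bt}q_t*E|\xi_0-\xi_0'|. \tag{5.9}$$

**Lemma 5.1.** *Let $X$ be controlled and $s<t$. Then $X_t$ can be coupled above a random measure with law $E\mathcal Q_{t-s}(X_s,\cdot)$. Moreover $E[F(X_t)|\mathcal F_s]\ge\mathcal Q_{t-s}F(X_s)$ for bounded, measurable, increasing $F$.*

**Lemma 5.2.** *Let $d=1$. There are $\varepsilon_0,c_0\in(0,1)$ and $t_0>0$ such that, for every controlled process and all $s\ge0$, $x\in\mathbb R$ and $0<r\le1$,*
$$P\big(X\ge\varepsilon_0r\text{ on }D_r(s,x)\big)\ge1-E\exp\big(-c_0\langle X_s,\psi_{r^2}(x-\cdot)\rangle\big),$$
*where $D_r(s,x)=[s+t_0r^2,s+(t_0+\varepsilon_0)r^2]\times[x-\varepsilon_0r,x+\varepsilon_0r]$.*

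The last lemma is the deterministic packing estimate. For a measure $\eta$ on $\mathbb R_+\times\mathbb R$, define the potentials of its recent and its earlier part by
$$A_\tau(t,x)=\int_{t-\tau<s<t}\Psi_{t-s}(x-y)\,\eta(ds,dy),\qquad B_\tau(t,x)=\int_{s\le t-\tau}\psi_{t-s}(x-y)\,\eta(ds,dy).$$

**Lemma 5.3.** *For $0<\delta\le1/2$ and $T,K<\infty$, there is a constant $C$ such that, for every $\eta$,*
$$\int_0^1\int_0^T\int_{-K}^K\tau^{-3/2}1_{\{A_\tau(t,x)\ge1\}}e^{-\delta B_\tau(t,x)}\,dx\,dt\,d\tau\le C\int_{[0,T]\times\mathbb R}w\,d\eta.$$

### 5.1. Proofs of auxiliary results

*Proof of Lemma 5.1.* For $F(\mu)=e^{-\langle\mu,\phi\rangle}$, identity (5.3) reads
$$EF(X_t)-E\mathcal Q_{t-s}F(X_s)=E\int\eta(dr,dy)\int\mathcal N_{t-r}(y,d\nu)\int\mathcal Q_{t-r}(X_r,d\mu)\,[F(\mu+\nu)-F(\mu)].$$
By linearity this holds for
$$F(\mu)=g\big(e^{-\langle\mu,\phi_1\rangle},\dots,e^{-\langle\mu,\phi_m\rangle}\big),\qquad 0\le\phi_i\in C_c^\infty, \tag{5.10}$$
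with $g$ a polynomial. Since $|F(\mu+\nu)-F(\mu)|\le\|\nabla g\|_\infty\sum_i\langle\nu,\phi_i\rangle$, it extends to $g\in C^1([0,1]^m)$. The right side is nonnegative if $g$ is decreasing.

Choose a sequence $(\phi_i)$ that determines the order of $\mathcal M$. The images of the two laws under $\mu\mapsto(\langle\mu,\phi_i\rangle)_i$ have stochastically ordered finite-dimensional marginals. Strassen's theorem in $\mathbb R^{\mathbb N}$ [14] gives the coupling. Applying this under $P(\cdot\,|G)$ for $G\in\mathcal F_s$ gives the conditional statement. ∎

*Proof of Lemma 5.2.* By translation and scaling, it suffices to treat $s=x=0$ and $r=1$, with $e^{-y^2/2}$ in place of $\psi_1(y)$.

Let $\varphi(\mu)$ be the probability that super-Brownian motion started from $\mu$ fails to be at least $\varepsilon$ on $[t_1,t_1+\varepsilon]\times[x_1-\varepsilon,x_1+\varepsilon]$. By the branching property, $\varphi$ is decreasing and $\varphi(\mu+\nu)\le\varphi(\mu)\varphi(\nu)$. For each finite $\nu\ne0$, continuity of the density gives $\varphi(\nu)<1$ for some rational triple $(t_1,x_1,\varepsilon)$ with $t_1>0$ and $0<\varepsilon<1$. We can therefore fix a triple for which the bounded function
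$$u(y)=\int(1-\varphi(\nu))\,\mathcal N_1(y,d\nu)$$
is not a.e. zero. By translation invariance we may take $x_1=0$.

The Poisson representation gives $\mathcal Q_1\varphi(\mu)\le e^{-\langle\mu,u\rangle}$, and hence $\mathcal Q_3\varphi(\mu)\le e^{-\langle\mu,V_2u\rangle}$. By (5.1),
$$V_2u(y)\ge cP_2u(y)\ge c_0e^{-y^2/2}.$$
This proves the bound for super-Brownian motion, with $t_0=t_1+3$ and $\varepsilon_0=\varepsilon$.

Backward induction with Lemma 5.1 shows that a controlled process is at least as likely as super-Brownian motion to lie in given increasing sets at finitely many given times. Letting these times become dense completes the proof. ∎

## 6. Proof of Theorem 2.1

Throughout this section $d=1$, and $D=[t_1,T]\times[-K,K]$ with $0<t_1<T$.

### 6.1. Comparison with a process strictly above the threshold

Let $\mathcal C$ be the class of measurable $F:\mathcal M\to[0,1]$ with
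$$0\le F(\mu+\nu)-F(\mu)\le\langle\nu,w\rangle\qquad\text{for all }\mu,\nu\in\mathcal M.$$

**Proposition 6.1.** *Let $(X,\eta)$ be a reflected super-Brownian motion at level $\theta$, let $\hat X$ be controlled, and let $a>\theta$. For $F\in\mathcal C$ and any coupling of $X_0$ and $\hat X_0$,*
$$
EF(X_T)\le EF(\hat X_T)+P(\hat X\ge a\text{ on }D\text{ fails})+e^{T/2}E\Big[\langle|X_0-\hat X_0|,w\rangle+\int_{([0,T]\times\mathbb R)\setminus D^\circ}w\,d\eta\Big].
$$

*Proof.* We compare both processes with a scheme that alternates free evolution and replenishment to the level $a$. Let $h=T/N$, and let $D_j$ be the section of $D$ at time $jh$. Define
$$R_jF(\mu)=F\big(\mu+(a-\mu(x))^+1_{D_j}(x)\,dx\big),\qquad F_N=F,\qquad F_{j-1}=\mathcal Q_hR_jF_j.$$
The operator $R_j$ preserves $\mathcal C$. By the branching property and $S_hw\le e^{h/2}w$, all the $F_j$ and $R_jF_j$ are increasing and $[0,1]$-valued, with increments at most $e^{T/2}\langle\nu,w\rangle$.

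*The process $\hat X$.* Let $G_j$ be the event that $\hat X_{ih}\ge a$ on $D_i$ for all $i\le j$. On $G_j$, the functions $F_j$ and $R_jF_j$ agree at $\hat X_{jh}$. Lemma 5.1 therefore gives
$$E[F_j(\hat X_{jh});G_j]\ge E[F_{j-1}(\hat X_{(j-1)h});G_{j-1}]-P(G_{j-1}\setminus G_j).$$
Summing over $j$,
$$EF_0(\hat X_0)\le EF(\hat X_T)+P(\hat X\ge a\text{ on }D\text{ fails}). \tag{6.1}$$

*The process $X$.* For a functional $H$, write $\delta_jH=EH(X_{jh})-E\mathcal Q_hH(X_{(j-1)h})$. Since $F_j\le R_jF_j$,
$$EF(X_T)-EF_0(X_0)\le\sum_j\delta_j(R_jF_j). \tag{6.2}$$
Define $g$ and $H$ by
$$g(0)=0,\qquad g'(u)=\Big(\frac{e^{-\theta}-e^{-u}}{e^{-\theta}-e^{-a}}\Big)^2,\qquad H(\mu)=\int g(\mu(x))w(x)\,dx.$$
Then $g'\ge1_{[a,\infty)}$ and $g'(\theta)=0$. For absolutely continuous $\mu\le\mu'$ it follows that
$$R_jF_j(\mu')-R_jF_j(\mu)\le e^{T/2}\big[H(\mu')-H(\mu)+\langle\mu'-\mu,w1_{D_j^c}\rangle\big].$$
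The coupling of Lemma 5.1 now gives
$$\delta_j(R_jF_j)\le e^{T/2}\big[\delta_jH+\delta_j\langle\cdot,w1_{D_j^c}\rangle\big]. \tag{6.3}$$
By (5.4) and dominated convergence,
$$\limsup_{N\to\infty}\sum_j\delta_j\langle\cdot,w1_{D_j^c}\rangle\le E\int_{([0,T]\times\mathbb R)\setminus D^\circ}w\,d\eta.$$

We claim that
$$\lim_{N\to\infty}\sum_j\delta_jH=E\int_{[0,T]\times\mathbb R}g'(X_r(y))\,w(y)\,\eta(dr,dy). \tag{6.4}$$
The function $g$ is a linear combination of $u$, $1-e^{-u}$ and $1-e^{-2u}$, so it suffices to treat each of these. The linear case follows from (5.4).

For $1-e^{-\lambda u}$, first replace $\mu(x)$ by $P_\epsilon\mu(x)$ in $H$. For fixed $h$, the resulting error in $\sum_j\delta_jH$ tends to zero with $\epsilon$, by Lebesgue's differentiation theorem. By (5.3), with $\phi^x=\lambda p_\epsilon(x-\cdot)$, the modified sum equals
$$E\int\eta(dr,dy)\int w(x)\,V_\tau\phi^x(y)\,e^{-\langle X_r,V_\tau\phi^x\rangle}dx,\qquad\tau=h\lceil r/h\rceil-r.$$
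By (5.1), $V_\tau\phi^x$ lies between $e^{-C\sqrt h}\lambda p_{\tau+\epsilon}(x-\cdot)$ and $\lambda p_{\tau+\epsilon}(x-\cdot)$. So the inner integral is at most $Cw(y)$. As $X_r$ is continuous, the inner integral tends to $\lambda e^{-\lambda X_r(y)}w(y)$ when $(h,\epsilon)\to0$. This proves (6.4).

The right side of (6.4) is zero, because $\eta$ is carried by $\{X=\theta\}$. Finally, $|F_0(\mu)-F_0(\mu')|\le e^{T/2}\langle|\mu-\mu'|,w\rangle$. Combining (6.1)–(6.4) and letting $N\to\infty$ proves the proposition. ∎

### 6.2. From positivity almost everywhere to strict positivity

**Proposition 6.2.** *Let $(X,\eta)$ be admissible at level $0$, and let $\epsilon>0$. On an extension of the probability space there is a controlled process $\hat X\ge X$ such that $\hat X_0=X_0$,*
$$E\langle\hat X_T-X_T,w\rangle\le\epsilon\qquad\text{and}\qquad\lim_{a\downarrow0}P(\hat X\ge a\text{ on }D)=1.$$

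*Proof.* **Step 1: where $X$ is small, the control must act.** We show that for a.e. $(t,x)$ and every $\tau\le t$,
$$e^{-\langle X_{t-\tau},\Psi_\tau(x-\cdot)\rangle}\le e\,P\big(A_\tau(t,x)\ge1\,\big|\,\mathcal F_{t-\tau}\big). \tag{6.5}$$

Let $u_t(x)=X_t(x)\wedge1$. As $\sigma\to0$, $P_{2\sigma}u_{t-\sigma}(x)\to u_t(x)$ locally in $L^1(P\otimes dt\,dx)$, hence a.e. along a deterministic sequence $\sigma_i\to0$. We have $u>0$ a.e. and $\Psi_\sigma\ge\sigma^{-1/2}p_{2\sigma}$. Therefore, for a.e. $(t,x)$,
$$\langle X_{t-\sigma_i},\Psi_{\sigma_i}(x-\cdot)\rangle\to\infty\quad\text{a.s.}$$

Fix such a point. For $t-\tau\le r<t$, let $I_r=\int_{t-\tau<s\le r}\Psi_{t-s}(x-y)\,\eta(ds,dy)$. By (5.2) and (5.6),
$$\exp\big(I_r-\langle X_r,\Psi_{t-r}(x-\cdot)\rangle\big)$$
is a local submartingale. Stopped when $I$ reaches $1$, it is bounded by $e$. On $\{A_\tau(t,x)<1\}$ it is never stopped, and it tends to zero along $r=t-\sigma_i$. This gives (6.5).

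**Step 2: a first layer, proportional to $\eta$.** Let $X'$ be $X$ plus a layer with immigration $\delta\eta$. Choose $\delta\in(0,1/2]$ so small that $E\langle X'_T-X_T,w\rangle\le\epsilon/2$. By (5.5) and $V_\sigma\Psi_\tau\ge\psi_{\tau+\sigma}$, followed by (6.5),
$$
Ee^{-\langle X'_{t-\tau},\Psi_\tau(x-\cdot)\rangle}\le E\big[e^{-\langle X_{t-\tau},\Psi_\tau(x-\cdot)\rangle}e^{-\delta B_\tau(t,x)}\big]\le e\,E\big[1_{\{A_\tau(t,x)\ge1\}}e^{-\delta B_\tau(t,x)}\big].
$$
The second inequality uses that $B_\tau(t,x)$ is $\mathcal F_{t-\tau}$-measurable. Put $D'=[0,T]\times[-K-1,K+1]$. Lemma 5.3, with $T+1$ and $K+1$, yields
$$\int_0^1\sigma^{-3/2}\int_{D'}Ee^{-\langle X'_s,\Psi_\sigma(y-\cdot)\rangle}\,ds\,dy\,d\sigma<\infty. \tag{6.6}$$

**Step 3: a second layer, placed where $X'$ is small.** Set $m=8/c_0$ and $C_1=128e^{1+\beta}$. For $\tau_1\le\min(1,t_1/2)$, define
$$\zeta_s(y)=me^{1+\beta}\,1_{D'}(s,y)\int_0^{\tau_1}\sigma^{-3/2}\,1\big\{\langle X'_s,\Psi_\sigma(y-\cdot)\rangle\le C_1m\big\}\,d\sigma.$$
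By (6.6), $E\iint\zeta\,ds\,dy\to0$ as $\tau_1\to0$. Let $\hat X$ be $X'$ plus a layer with immigration $\zeta_s(y)\,ds\,dy$. Fix $\tau_1$ so small that $E\langle\hat X_T-X'_T,w\rangle\le\epsilon/2$.

We claim that for $s\le T$, $|x|\le K$ and $\tau\le\tau_1$,
$$\frac1{4\tau}\langle\hat X_s,\psi_\tau(x-\cdot)\rangle+\langle\zeta_s,\psi_\tau(x-\cdot)\rangle\ge\frac m{4\tau}. \tag{6.7}$$
We may assume that $\langle\hat X_s,\psi_\tau(x-\cdot)\rangle\le m$. Let $\sigma\in[\tau/8,\tau/4]$ and $|y-x|\le\sqrt\tau$. The inequality $(x-z)^2\le2(y-z)^2+2\tau$ gives $\Psi_\sigma(y-z)\le C_1\psi_\tau(x-z)$ for all $z$. So the indicator in $\zeta$ equals one for these $\sigma$ and $y$, and $\zeta_s(y)\ge me^{1+\beta}\tau^{-1/2}$ for $|y-x|\le\sqrt\tau$. The second term in (6.7) is then at least $m/\tau$, which proves the claim.

By (5.2), (5.6) and (6.7), for fixed $t$ and $|x|\le K$ the process
$$(t-s)^{-m/4}\exp\big(-\langle\hat X_s,\psi_{t-s}(x-\cdot)\rangle\big)$$
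is a supermartingale in $s\in[t-\tau_1,t)\cap[0,T]$. Hence
$$Ee^{-\langle\hat X_s,\psi_{r^2}(x-\cdot)\rangle}\le(r^2/\tau_1)^{m/4},\qquad t_1/2\le s\le T,\quad|x|\le K,\quad r^2\le\tau_1.$$
By Lemma 5.2 and Jensen's inequality, $\hat X\ge\varepsilon_0r$ on $D_r(s,x)$ with probability at least $1-(r^2/\tau_1)^2$. For small $r$, the rectangle $D$ is covered by $Cr^{-3}$ such boxes. Therefore
$$P(\hat X\ge\varepsilon_0r\text{ on }D)\ge1-Cr\tau_1^{-2}\to1\qquad\text{as }r\to0.\qquad∎$$

### 6.3. Completion of the proof

Let $F\in\mathcal C$ be continuous.

If $\theta=0$, apply Proposition 6.2 to $\tilde X$ and use the resulting $\hat X$ in Proposition 6.1. Let $a\downarrow0$, then $\epsilon\downarrow0$, and finally $t_1\downarrow0$ and $K\uparrow\infty$. This gives $EF(X_T)\le EF(\tilde X_T)$.

If $\theta>0$, take $\hat X=\tilde X^\lambda$ and $a=\lambda\theta$ with $\lambda>1$. Then $\hat X\ge a$ on every $D$. As $\lambda\downarrow1$, we have $\tilde X_T^\lambda\to\tilde X_T$ vaguely. Also $E\langle|\tilde X_0^\lambda-\tilde X_0|,w\rangle\to0$, because $\tilde X_0$ has a density in $L^1(w)$ and $\langle\tilde X^\lambda_0,w\rangle\le\lambda^2\langle\tilde X_0,w\rangle$. Proposition 6.1 gives the same conclusion.

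The increasing functions of the form (5.10) belong to $\mathcal C$ after an affine change, and they determine the stochastic order. This proves the first assertion.

Applying it in both directions, two reflected super-Brownian motions with the same initial law have the same one-time marginals. The class of reflected super-Brownian motions is stable under weighting by a bounded $\mathcal F_s$-measurable density and shifting time by $s$. The induction in [11, Theorem 4.4.2] then gives equality of all finite-dimensional distributions, and the Markov property. ∎

## 7. Proofs of the remaining results from Section 2

Let $\langle f,g\rangle_n=n^{-1}\sum_{x\in\mathbb Z/n}f(x)g(x)$. Let $\Delta_n$ be $n^2$ times the graph Laplacian of $\mathbb Z/n$. Let $S^n_t$ be the semigroup of $\frac12\Delta_n-\beta$, with kernel $s^n_t(x)=e^{-\beta t}nq_{n^2t}(nx)$, and set $s_t^n=0$ for $t<0$. Let $\eta^n$ give mass $n^{-2}$ to the rescaled arrival point of each immigrant. Then
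$$\langle X_t^n,\phi\rangle_n=\langle X_0^n,\phi\rangle_n+\int_0^t\langle X^n_s,(\tfrac12\Delta_n-\beta)\phi\rangle_n\,ds+\int_{s\le t}\phi\,d\eta^n+M_t^n(\phi). \tag{7.1}$$
The martingale $M^n(\phi)$ has jumps of size at most $2n^{-2}\|\phi\|_\infty$, and
$$\frac{d}{dt}\langle M^n(\phi)\rangle_t=\Big\langle X^n_t,\ (1+\beta n^{-2})\phi^2+\tfrac12\sum_\pm\big(\phi(\cdot\pm\tfrac1n)-\phi\big)^2\Big\rangle_n. \tag{7.2}$$

**Lemma 7.1.** *For all $p,T<\infty$, $\sup_{n,\,t\le T,\,x}\|X^n_t(x)\|_p<\infty$. If $\beta>0$, the bound is uniform in $T$. The sequence $X^n$ is tight, and its limit points are continuous.*

*Proof.* The mild form of (7.1) is
$$X^n_t=S_t^nX^n_0+N_t^n+U_t^n,\qquad U_t^n(x)=\int_{r\le t}s^n_{t-r}(x-y)\,\eta^n(dr,dy),$$
where $N^n$ is the stochastic convolution. Take $p>8$ and put $m=1+\sup_{t\le T,x}\|X^n_t(x)\|_p$. For each $n$ this is finite, by domination by a system with Poisson immigration.

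We estimate $N^n$ as in [18]. Plancherel's formula gives
$$\int_{\mathbb R}\|s^n_{t-r}(x-\cdot)-s^n_{t'-r}(x'-\cdot)\|_n^2\,dr\le C\big(|x-x'|+|t-t'|^{1/2}\big),$$
and $\|s_r^n\|_n^2\le Ce^{-2\beta r}r^{-1/2}$. By (7.2) and Burkholder's inequality for martingales with bounded jumps,
$$\|N^n_t(x)\|_p\le C\sqrt m,\qquad\|N_t^n(x)-N^n_{t'}(x')\|_p\le C\sqrt m\,\big(|x-x'|+|t-t'|^{1/2}+n^{-1}\big)^{1/2}.$$
Also $dN^n_t(x)=(\frac12\Delta_n-\beta)N^n_t(x)\,dt+dM^n_t(n1_{\{x\}})$. So the oscillation of $N^n(x)$ over a time interval of length $n^{-2}$ has $L^p$ norm at most $C\sqrt{m/n}$.

Apply Kolmogorov's criterion to the interpolation of $N^n$ on the grid $n^{-2}\mathbb Z\times n^{-1}\mathbb Z$, and take a union bound over the grid cells. On each unit box, $N^n$ is then the sum of two functions. The first has a Hölder norm bounded in $L^p$ by $C\sqrt m$. The second has a supremum bounded in $L^p$ by $C\sqrt m\,n^{3/p-1/2}$. If $\beta>0$, these constants do not depend on $T$.

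Next let $G^n_t=(\theta_n-S^n_tX^n_0-N^n_t)^+$, and extend $G^n$ and $U^n$ by zero to negative times. Then $U^n\ge G^n$, with equality at the atoms of $\eta^n$. Let $\Gamma$ be an independent walk from $0$ with generator $\frac12\Delta_n$. We have
$$U^n_t(x)=E^\Gamma\sum_{r\ge0}ne^{-\beta r}\eta^n(\{(t-r,x+\Gamma_r)\}).$$
By the strong Markov property, $U^n_t(x)\ge E^\Gamma e^{-\beta\sigma}U^n_{t-\sigma}(x+\Gamma_\sigma)$ for each bounded stopping time $\sigma$. Equality holds for the first time at which an atom is met, taken to be $t+1$ if there is none. Hence
$$U^n_t(x)=\sup_\sigma E^\Gamma e^{-\beta\sigma}G^n_{t-\sigma}(x+\Gamma_\sigma). \tag{7.3}$$
This optimal stopping formula takes the place of the Skorohod map.

In each unit time interval, the expected number of unit boxes visited by $(t-r,x+\Gamma_r)$ is bounded uniformly in $n$. So (7.3) gives $\|U^n_t(x)\|_p\le C\sqrt m\sum_{0\le i\le T}e^{-\beta i}$. Thus $m\le C\sqrt m$, which proves the moment bounds.

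It follows that $N^n$ and $G^n$ are tight with continuous limits. By (7.3),
$$|U^n_t(x)-U^n_{t'}(x')|\le E^\Gamma\sup_{r\ge0}|G^n_{t-r}(x+\Gamma_r)-G^n_{t'-r}(x'+\Gamma_r)|.$$
For points in a fixed compact set, the bound on unit boxes makes the contribution of $\{\sup_{r\le T}|\Gamma_r|>R\}$ uniformly small as $R\to\infty$. The remainder is bounded by a local modulus of continuity of $G^n$. Hence $U^n$ and $X^n$ are tight with continuous limits. ∎

*Proof of Theorem 2.2.* By Lemma 7.1, (7.1) and (7.2), all terms of (7.1) are bounded in every $L^p$ and tight with continuous limits. Moreover $E\eta^n([0,T]\times[j,j+1])\le C_T$ for all $j$ and $n$.

Passing to the limit in (7.1) and (7.2), every limit point $(X,\eta)$ is a controlled process with a continuous density $X\ge\theta$. The identity $\int\phi\,(X^n-\theta_n)\,d\eta^n=0$ passes to the limit by locally uniform convergence. In view of Theorem 2.1, it remains to prove that $X>0$ a.e. when $\theta=0$.

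The comparison principle for (5.7) gives
$$f_\tau(y)\le\frac2{\tau+2}\wedge\frac{96}{(1+|y|)^2},$$
since $h(y)=96(1+|y|)^{-2}$ satisfies $\Delta_1h\le h^2$ for $y\ne0$ and $h(0)\ge1$. Let $R=\lceil\sqrt\tau\rceil$. Stopping a random walk on entering $[-R,R]$, we get for $|y|\ge R$ and $\lambda\ge0$
$$f_\tau(y)\le96\tau^{-1}\exp\big(-\lambda(|y|-R)+\tau(\cosh\lambda-1)\big).$$
Put $f^n_\tau(x)=n^2f_{n^2\tau}(nx)$. Then $f_\tau^n(x)\le C/(\tau+x^2)$. For fixed $\tau$, optimizing over $\lambda$ gives $\limsup_nf^n_\tau\le C\Psi_\tau$ locally uniformly.

Now rescale (5.8) and integrate over $0\le s\le T$ and $|x|\le K$. For $\tau\le1$, the right side is at most $C\sqrt\tau$, by the bounds on $f^n$ and $E\eta^n$. On the left, use $1-f\ge e^{-2f}$ for $f\le1/2$, and control the spatial tails by Lemma 7.1. Letting $n\to\infty$,
$$\int_0^T\int_{-K}^KE\exp\big(-C\langle X_s,\Psi_\tau(x-\cdot)\rangle\big)\,dx\,ds\le C'\sqrt\tau.$$
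Since $\psi_{2\tau}\ge c\Psi_\tau$, Lemma 5.2 with $r^2=2\tau\le1$ and Jensen's inequality give
$$P\big(X_{s+2t_0\tau}(x)=0\big)\le\Big(E\exp\big(-C\langle X_s,\Psi_\tau(x-\cdot)\rangle\big)\Big)^c$$
for some $c\in(0,1)$ independent of $\tau$. Integrating and letting $\tau\to0$ shows that $\{X=0\}$ is a.s. Lebesgue null. ∎

*Proof of Corollary 2.1.* Theorem 2.2 allows arbitrary sequences $k_n\ge1$ with $k_n/n\to0$, so (i) follows by a diagonal argument. In (ii), scaling and translation preserve the defining properties. Uniqueness gives invariance of the law, and hence $EX_t(x)=\gamma\sqrt t$. Positivity a.e. gives $\gamma>0$ and shows that $\eta$ is carried by a null set.

Finally, $e^{-t/2}\langle X_t,w\rangle$ is a nonnegative supermartingale started from zero until the first time at which $\eta$ acts. It therefore vanishes until then, and positivity forces that time to be zero. ∎

*Proof of Proposition 2.1.* We first check that $\|V_\tau p_\epsilon\|_1\to0$ as $\epsilon\to0$ for each $\tau>0$, a fact due to Brezis and Friedman [5]. The function $m(\sigma)=\|V_\sigma p_\epsilon\|_1$ satisfies $m(0)=1$ and $m'\le-\frac12\|V_\sigma p_\epsilon\|_2^2$. Suppose that $m(\tau)\ge a>0$. Since $V_\sigma p_\epsilon\le p_{\sigma+\epsilon}$, for each $\sigma\le\tau$ a mass $a/2$ lies in a ball of radius $C_a\sqrt{\sigma+\epsilon}$. The Cauchy–Schwarz inequality gives $1\ge c_a\int_0^\tau(\sigma+\epsilon)^{-d/2}d\sigma$, which fails for small $\epsilon$.

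By (5.3),
$$E\int\big(1-e^{-P_\epsilon X_t(x)}\big)w(x)\,dx\le E\langle X_0,w*V_tp_\epsilon\rangle+E\int_{r<t}w*V_{t-r}p_\epsilon\,d\eta.$$
The integrands on the right are at most $Cw$ and tend to zero. By Fatou's lemma, $X_t(x)=0$ for a.e. $x$, almost surely. ∎

## 8. Proof of Theorem 3.1

For $d=1$, Theorem 2.2 and Lemma 7.1 give $\rho(n^2)/n\to\gamma$. Since $\rho$ is increasing, this case is proved.

Let $d\ge2$ and $\ell=\log t$. Note that $\kappa(\tau)=\|f_\tau\|_1$ is decreasing. For $d\ge3$ its limit is positive, because $f_\tau\ge\exp(-\frac12\int_0^\infty q_s(0)ds)\,q_\tau$. For $d=2$ we need the following form of a classical estimate; compare [4].

**Lemma 8.1.** *Let $d=2$ and $0\le a'<a\le1$. Let $g$ solve (5.7) with $b=0$ and $g_0=1-\exp(-8\pi\lambda q_{t^{a'}}/\ell)$, where $0<\lambda<\infty$. Then, as $t\to\infty$,*
$$\Big\|\frac\ell{8\pi}g_{t^a}-\frac{q_{t^a}}{\lambda^{-1}+a-a'}\Big\|_1\to0.$$
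*The same holds for $g=f$, with $a'=0$ and $\lambda=\infty$. In particular, $\kappa(t)\sim8\pi/\ell$.*

*Proof.* Put $\sigma=t^{a'}$ and $m(\tau)=\|g_\tau\|_1$. Then $(1/m)'=\|g\|_2^2/(2m^2)$. Since $g_\tau\le2/\tau$, we have $m(\tau/2)\le2m(\tau)$, and so $\|g_\tau\|_\infty\le Cm(\tau)/(1+\tau)$. Consequently $(1/m)'\le C/(1+\tau)$, and $m\ge c/\ell$ on $[0,t]$. Also
$$1/m(\sigma)=\ell/(8\pi\lambda)+o(\ell).$$
For finite $\lambda$ this follows from $\|g\|_\infty\le C/(\ell\sigma)$, and for $g=f$ it is trivial.

For $\sigma\le\tau\le t$, the bound $g_\tau\le Cq_{\sigma+\tau}$ puts half of the mass of $g_\tau$ within distance $C\sqrt\tau\log\ell$ of the origin. Thus $(1/m)'\ge c/(\tau\log^2\ell)$. For fixed $\epsilon>0$ and large $t$, it follows that $m(\tau)\le\ell^{-1/2}$ when $\tau\ge\sigma t^\epsilon$.

Let $\sigma t^{2\epsilon}\le\tau\le t$ and $\tau'=\tau/\ell^3$. Then $\int_{\tau'}^\tau\|g_s\|_\infty ds\to0$, so $g_\tau=(1+o(1))\,q_{\tau-\tau'}*g_{\tau'}$. The probability vector $g_{\tau'}/m(\tau')$ has first absolute moment at most $C\ell\sqrt{\tau'}=o(\sqrt\tau)$. Since $\|q_\tau(\cdot+y)-q_\tau\|_1\le C|y|/\sqrt\tau$, we obtain, uniformly in such $\tau$,
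$$\|g_\tau/m(\tau)-q_\tau\|_1\to0.$$
Both functions are $O(1/\tau)$ pointwise, and $\|q_\tau\|_2^2\sim1/(4\pi\tau)$. Hence $(1/m)'=(1+o(1))/(8\pi\tau)$ in this range. Integrate from $\sigma$ to $t^a$. The interval $[\sigma,\sigma t^{2\epsilon}]$ contributes at most $C\epsilon\ell$, and $\epsilon$ is arbitrary. ∎

### 8.1. Upper bound

The system $\xi$ is dominated by the regulated system $\xi'$ started with additional independent Poisson$(z)$ numbers of particles at the sites. Let $\zeta$ consist of the descendants of these additional particles. For $0<u<1$, the solution of (5.7) started from $u1_{\{0\}}$ is at least $uf$. Therefore
$$P(\zeta_s(0)\le k)\le(1-u)^{-k}E(1-u)^{\zeta_s(0)}\le(1-u)^{-k}e^{-zu\kappa(s)}.$$
Immigration at a site of $\xi'$ requires $\zeta\le k$ there. So the expected number of immigrants per site of $\xi'$ up to time $t$ is at most
$$C_u\,t\,e^{-zu\kappa(t)}. \tag{8.1}$$
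Take $z=\ell/(u\kappa(t))$ and then let $u\uparrow1$. This gives $\rho(t)\le(1+o(1))\ell/\kappa(t)$, the required upper bound for all $d\ge2$.

### 8.2. Lower bound for $d\ge3$

Let $\tilde\kappa(\tau)=-\sum_y\log(1-f_\tau(y))$, which tends to $\kappa_d$ as $\tau\to\infty$. By (5.8), Jensen's inequality and $\kappa\le1$,
$$e^{-\rho(t)\tilde\kappa(\tau)}\le\rho(s+\tau)-\rho(s),\qquad s+\tau\le t.$$
Summing gives $\lfloor t/\tau\rfloor e^{-\rho(t)\tilde\kappa(\tau)}\le\rho(t)$. Hence $\liminf\rho(t)/\ell\ge1/\tilde\kappa(\tau)$. Let $\tau\to\infty$.

### 8.3. Lower bound for $d=2$

We follow low densities through a sequence of scales, as in the study of entropic repulsion [3].

First we show that there is $M<\infty$ such that, for large $t$, all $s\le t$ and all probability vectors $\nu$ on $\mathbb Z^2$,
$$P(\langle\xi_s,\nu\rangle>M\ell^2)\le t^{-2}. \tag{8.2}$$
Use $\xi'$ with $u=1/2$ and $z=8\ell/\kappa(t)\le C\ell^2$. By (8.1), the descendants of its immigrants have mean $O(t^{-3})$ per site.

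Let $\bar\zeta$ consist of the descendants of all its initial particles. For small $c$, the solution of $\partial_sh=\frac12\Delta_1h+\frac12h^2$ with $h_0=(e^{c/\ell}-1)1_{\{0\}}$ satisfies $h_s\le2h_0(0)q_s$ on $[0,t]$, because $\int_0^tq_s(0)ds\le C\ell$. Hence
$$Ee^{c\bar\zeta_s(0)/\ell}\le e^{(k+z)\|h_s\|_1}\le t^C.$$
Jensen's and Markov's inequalities now give (8.2).

Suppose that $8\pi\rho(t)/\ell^2\le y_0<1$ along a sequence $t\to\infty$. Choose $y\in(y_0,1)$ and an integer $J\ge2$ such that $ya_0^2>y_0$, where
$$a_j=1-(j+1)/J,\qquad0\le j\le J-2.$$
Let $s_0$ be uniform on $[0,t/2]$ and independent of $\xi$. Set
$$s_{j+1}=s_j+t^{a_j},\qquad R_j=8\pi\ell^{-2}\langle\xi_{s_j},q_{t^{a_j}}\rangle.$$
Averaging over $s_0$ gives
$$E[\rho(s_{j+1})-\rho(s_j)]\le2t^{a_j-1}\rho(t). \tag{8.3}$$
We claim that for each $j$ and each $\epsilon>0$, for large $t$ in the sequence,
$$P(R_j\le ya_j^2+\epsilon)\ge t^{-y(a_0-a_j)-\epsilon}. \tag{8.4}$$
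For $j=0$ this follows from Markov's inequality.

Assume (8.4) for some $j<J-2$. Let $R'$ be the part of $R_{j+1}$ due to descendants of particles alive at time $s_j$. By Lemma 8.1 and (8.2), for each fixed $\lambda>0$ and outside an event of probability $O(t^{-2})$,
$$E\big[e^{-\lambda\ell R'}\,\big|\,s_0,\xi_{s_j}\big]=\exp\Big(-\ell\,\frac{\lambda R_j}{1+\lambda/J}+o(\ell)\Big). \tag{8.5}$$
Take $\lambda=1/a_{j+1}$. At this point the function $\lambda R_j/(1+\lambda/J)$ has derivative $R^*=R_j(a_{j+1}/a_j)^2$, and it exceeds $\lambda R^*$ by $R_j/(Ja_j^2)$.

Tilt the conditional law by $e^{-\lambda\ell R'}$. Chebyshev's inequality and (8.5) at two nearby values of $\lambda$ show that $|R'-R^*|\le\epsilon$ with tilted probability tending to one, uniformly over $R_j\le2$. Undoing the tilt,
$$P(R'\le R^*+\epsilon\,|\,s_0,\xi_{s_j})\ge t^{-R_j/(Ja_j^2)-C\epsilon}.$$
Together with (8.4), for small $\epsilon$ this gives
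$$P(R'\le ya_{j+1}^2+2\epsilon)\ge t^{-y(a_0-a_{j+1})-C\epsilon}.$$
By (8.3), $E(R_{j+1}-R')\le2t^{a_j-1}=2t^{-(a_0-a_{j+1})}$. Since $y<1$, the event $\{R_{j+1}-R'>\epsilon\}$ is negligible in comparison when $\epsilon$ is small. As $\epsilon$ is arbitrary, (8.4) holds for $j+1$.

Finally, take $j=J-2$ and $a=a_j=1/J$. By Lemma 8.1 for $f$, (8.2) and (8.4),
$$E\prod_x\big(1-f_{t^a}(x)\big)^{\xi_{s_j}(x)}\ge t^{-y(a_0-a)-ya-C\epsilon}=t^{-ya_0-C\epsilon}.$$
By (5.8) and (8.3), the left side is at most $\ell^2t^{-a_0}$. For small $\epsilon$ this contradicts $y<1$. ∎

## 9. Proof of Theorem 4.1

Put $\chi^n_t=X^n_{a_nt}$. By Lemma 7.1, in both cases $\chi^n_t(x)$ is bounded in every $L^p$, uniformly in $n$, $x$ and $t\le T$. In case (i), let $\chi=X$, and use Skorohod's representation so that $\chi^n\to\chi$ locally uniformly.

*The averaged rate.* In case (ii), let $\bar X^n$ start from $\theta_n$, and put $m_n(t)=E\bar X^n_t(0)$. By (5.9), $m_n$ is increasing. By (5.9), the Markov property and Lemma 7.1,
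$$\big\|E[X^n_{s+t}(x)|\mathcal F_s]-m_n(t)\big\|_2\le Ce^{-\beta t}\qquad\text{for all }n,s,t,x.$$
By Theorem 2.2, $m_n(t)\to E\bar X_t(0)$, where $\bar X$ starts from $\theta$. This limit is increasing in $t$, bounded, and not identically zero. It therefore converges to some $\bar m\in(0,\infty)$. It follows that
$$\lim_{n,t\to\infty}\sup_x|EX^n_t(x)-\bar m|=0,\qquad|\operatorname{Cov}(X^n_s(y),X^n_{s+t}(x))|\le Ce^{-\beta t}. \tag{9.1}$$
In particular, $EX_t(0)\to\bar m$ for every $u_0$. Scaling and Theorem 2.1 give $\bar m(0,\beta/\lambda^2)=\lambda\bar m(0,\beta)$. Set $\chi\equiv\bar m$ in this case.

*Tightness.* Let $P^n$ be the semigroup of $\frac12\Delta_n$. Given the catalyst, the second moment of $\langle Y_t^n,g\rangle$ is at most
$$\langle Y_0^n,P_t^ng\rangle^2+n^{-2}\langle Y_0^n,P^n_tg^2\rangle+\int_0^t\big\langle Y_0^n,P^n_r\big(\chi^n_r(P^n_{t-r}g)^2\big)\big\rangle dr.$$
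Hence $E\langle Y_t^n,1+\chi_t^n\rangle^2\le C$. For $\phi\in C_b^2$, the drift and the predictable quadratic variation of $\langle Y^n,\phi\rangle$ therefore satisfy Kolmogorov's criterion, and the jumps are $O(n^{-2})$. Doob's inequality for the martingales $\langle Y_t^n,P^n_{T-t}1_{\{|x|>R\}}\rangle$ controls the mass at infinity. So $Y^n$ is tight with continuous limits.

*Identification.* For $h$ as in (4.1),
$$E\Big[\exp\Big(-\int_0^T\langle Y^n_t,h_t\rangle dt\Big)\,\Big|\,\chi^n\Big]=\exp\big\langle Y_0^n,n^2\log(1-n^{-2}v_0^n)\big\rangle,$$
where $0\le v^n\le T\|h\|_\infty$, $v^n_T=0$ and
$$-\partial_sv^n=\tfrac12\Delta_nv^n-\tfrac12\chi^n(v^n)^2+h(1-n^{-2}v^n).$$
Let $v$ solve (4.1), and define
$$\tilde v^n_s=\int_s^TP^n_{r-s}\big(h_r-\tfrac12\chi^n_rv_r^2\big)\,dr.$$
Then $\|\tilde v^n_s(x)-v_s(x)\|_2$ is bounded and tends to zero locally uniformly. In case (i), this follows from the locally uniform convergence of $\chi^n$, the moment bounds and the central limit theorem. In case (ii), $v$ is deterministic, and (9.1) allows $\chi^n$ to be replaced by $\bar m$.

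The difference $u^n=v^n-\tilde v^n$ satisfies $u_T^n=0$ and
$$-\partial_su^n=\tfrac12\Delta_nu^n-\tfrac12\chi^n(v^n+v)(u^n+\tilde v^n-v)-n^{-2}hv^n.$$
Since $\chi^n(v^n+v)\ge0$, the Feynman–Kac formula gives
$$|u_0^n|\le C\int_0^TP_r^n\big(\chi^n_r|\tilde v_r^n-v_r|\big)\,dr+Cn^{-2}.$$
By the Cauchy–Schwarz inequality, $\langle Y^n_0,v^n_0\rangle\to\langle Y_0,v_0\rangle$ in probability. The conditional Laplace functionals therefore converge, which proves both assertions. ∎

## Appendix: Proof of Lemma 5.3

We may assume that $\eta$ is carried by $[0,T]\times\mathbb R$. A *box of generation* $i\ge0$ is a set
$$Q=[\alpha r^2,(\alpha+1)r^2)\times[\alpha'r,(\alpha'+1)r),\qquad r=r_Q=4^{-i},\quad\alpha,\alpha'\in\mathbb Z.$$
Put $v(Q)=\eta(Q)/r_Q^2$. The box $Q$ consists of 16 time slabs, each containing four children.

For a child $Q'$, consider the slabs of $Q$ that precede the slab of $Q'$ and are not adjacent to it. Let $a(Q')$ be the minimum of $1$ and $r_Q^{-2}$ times their $\eta$-mass. Let $u(Q)$ be the sum of $a$ over $Q$ and its ancestors, with $a=0$ in generation zero.

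**Step 1: a packing inequality.** We show that for every box $Q_0$ of generation zero, $0<\delta\le1$ and $\Lambda>0$,
$$\sum_{Q\subset Q_0,\ v(Q)\ge\Lambda}r_Q^2e^{-\delta u(Q)}\le\frac{400}\delta\big(\Lambda^{-1}+\Lambda^{-2}\big)\eta(Q_0). \tag{A.1}$$
The argument is of Bellman function type; compare [21]. The function $\mathsf b(m,z)=mz/(m+z)$ is increasing, concave and superadditive, and $\mathsf b(m,z)\le m$. Write $\mathsf b(Q)=\mathsf b(\eta(Q),r_Q^2)$.

Fix $Q$, and abbreviate $m=\eta(Q)$, $r=r_Q$ and $v=v(Q)$. Let $j$ be the first slab at which the accumulated mass reaches $m/2$. Let $m_-$ be the mass of the slabs up to $j-2$, and $m_+$ the mass of the slabs from $j+2$ on. Put $\mathcal E=\sum_{Q'}\eta(Q')a(Q')$, where the sum is over the children.

Children in slabs from $j+2$ on have $a\ge(1\wedge v)/2$. Children in slabs from $j$ on carry mass at least $m/2$ and have $a\ge1\wedge(m_-/r^2)$. Thus $\mathcal E\ge m_\pm(1\wedge v)/2$, and
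$$(m_-+m_+)(1\wedge v)\le4\mathcal E.$$

The slabs $j-1,j,j+1$ contain at most 12 children. By superadditivity,
$$\sum_{Q'}\mathsf b(Q')\le\mathsf b\big(m-m_--m_+,\tfrac34r^2\big)+m_-+m_+.$$
Next, $\partial_m\mathsf b(m,\frac34r^2)=(1+4v/3)^{-2}\ge1-3(1\wedge v)$. By concavity, the right side above is at most $\mathsf b(m,\frac34r^2)+12\mathcal E$. Also
$$\mathsf b(m,r^2)-\mathsf b\big(m,\tfrac34r^2\big)\ge\frac{r^2}4\Big(\frac v{1+v}\Big)^2\ge\frac{r^2(1\wedge v)^2}{16}.$$
Therefore
$$\frac{r^2(1\wedge v)^2}{16}\le\mathsf b(Q)-\sum_{Q'}\mathsf b(Q')+12\mathcal E.$$

Multiply by $e^{-\delta u(Q)}$. Use $u(Q')=u(Q)+a(Q')$, and $a\le2\delta^{-1}(1-e^{-\delta a})$ for $0\le a\le1$. With $\Phi(Q)=(\mathsf b(Q)+24\delta^{-1}\eta(Q))e^{-\delta u(Q)}$, we get
$$\frac{r^2(1\wedge v)^2}{16}e^{-\delta u(Q)}\le\Phi(Q)-\sum_{Q'}\Phi(Q').$$
Telescoping gives
$$\sum_{Q\subset Q_0}r_Q^2(1\wedge v(Q))^2e^{-\delta u(Q)}\le400\,\delta^{-1}\eta(Q_0).$$
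This proves (A.1) for $\Lambda\le1$. For $\Lambda>1$, apply it to $\eta/\Lambda$, for which $u$ is no larger.

**Step 2: from potentials to boxes.** Let $16^{-j-1}<\tau\le16^{-j}$ with $j\ge0$, and suppose that $A_\tau(t,x)\ge1$. Split $A_\tau$ according to the time lag $t-s\in(16^{-i-1},16^{-i}]$, with $i=j+l$ and $l\ge0$.

Let $r=4^{-i}$. For each integer $k\ge0$, at most six boxes of generation $i$ meet $[t-r^2,t)\times\mathbb R$ and have spatial distance from $x$ in $[kr,(k+1)r)$. Each contributes at most $128e^{-k^2/4}v(Q)$. Put
$$\Lambda_{l,k}=c_12^{-l/2}e^{2k},$$
with $c_1$ so small that $768\sum_{l,k}\Lambda_{l,k}e^{-k^2/4}<1$. Then, for some $l,k\ge0$, there is a box $Q$ of generation $j+l$, with initial time $t_Q$, such that
$$v(Q)\ge\Lambda_{l,k},\qquad t_Q<t<t_Q+2r_Q^2,\qquad\operatorname{dist}(x,Q)<(k+1)r_Q. \tag{A.2}$$
For given $Q$ and $k$, the points $(t,x)$ satisfying (A.2) have measure at most $6(k+1)r_Q^3$.

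Let $Q_i$ be the box of generation $i$ containing $Q$, and let $0\le i\le j-k-1$. The mass counted in $a(Q_{i+1})$ lies in $Q_i\setminus Q_{i+1}$. Its time lag from $t$ is between $16^{-i-1}\ge\tau$ and $3\cdot16^{-i}$, and its distance from $x$ is at most $2\cdot4^{-i}$. On this region $\psi_{t-s}(x-y)\ge c_216^i$, for a constant $c_2\in(0,1]$. The regions for different $i$ are disjoint, and each $a$ is at most one. Hence
$$B_\tau(t,x)\ge c_2\big(u(Q)-l-k\big).$$

The integral of $\tau^{-3/2}$ over $(16^{-j-1},16^{-j}]$ is at most $8\cdot4^{-l}/r_Q$. Since $c_2\delta\le1/2$, the integral in Lemma 5.3 is at most
$$C\sum_{l,k\ge0}4^{-l}(k+1)e^{(l+k)/2}\sum_{Q:\ v(Q)\ge\Lambda_{l,k}}r_Q^2e^{-c_2\delta u(Q)}.$$
The inner sum involves only boxes within distance $k+1$ of $[-K,K]$. The boxes of generation zero that contain them have total mass at most $Ce^k\int w\,d\eta$. Also $\Lambda_{l,k}^{-1}+\Lambda_{l,k}^{-2}\le C2^le^{-2k}$. By (A.1), with $c_2\delta$ in place of $\delta$, the whole expression is at most
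$$C\sum_{l,k\ge0}\Big(\frac{\sqrt e}2\Big)^l(k+1)e^{-k/2}\int w\,d\eta.$$
The series converges, which proves the lemma. ∎
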